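\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{openproblem}[lemma]{Open Problem}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\Unav}{\textsc{Unavoidability}}
\newcommand{\AG}{\mathsf{AG}}
\newcommand{\join}{\mathsf{join}}
\newcommand{\len}[1]{\lVert #1\rVert}

\title{Patterns and Zimin Words:\\ The Complexity of Deciding Unavoidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pattern with variables is unavoidable if it occurs in every infinite word over a finite alphabet. This property has been known to be decidable since 1979, and whether it can be decided in polynomial time is a long-standing problem in combinatorics on words. We prove that it is $\NP$-complete, even if every variable occurs at most three times. The hardness holds with the largest possible gap: it is $\NP$-hard to distinguish unavoidable patterns from patterns that are avoided by one fixed binary word. A 2019 preprint also states $\NP$-completeness, but we show by a counterexample that its reduction is incorrect.

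The bound of three occurrences is optimal. We prove that a pattern with at most two occurrences of each variable is unavoidable if and only if it has no doubled factor, which can be tested in linear time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Some regularities appear in every sufficiently long word, while others can be suppressed forever. Telling the two kinds apart is one of the oldest themes of combinatorics on words, and it is closely tied to Burnside-type questions in algebra. The usual way to describe a regularity is a \emph{pattern}, i.\,e., a word of variables. A pattern \emph{occurs} in a word if substituting non-empty words for its variables turns it into a factor of that word (formal definitions are given in Section~\ref{sec:prelim}).

For example, $xyx$ occurs in every infinite word over a finite alphabet, because some letter appears at two non-adjacent positions. Such a pattern is called \emph{unavoidable}. The pattern $xx$ is \emph{avoidable}, since there is an infinite square-free word over three letters~\cite{Thue}. The \emph{avoidability index} of a pattern is the least number of letters needed to avoid it, and it is $\infty$ for unavoidable patterns.

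Bean, Ehrenfeucht and McNulty~\cite{BEM} and, independently, Zimin~\cite{Zimin} characterised the unavoidable patterns. They are the patterns that occur in one of the \emph{Zimin words}
\[
Z_1=1,\qquad Z_2=121,\qquad Z_3=1213121,\qquad Z_4=121312141213121,\qquad\ldots
\]
Equivalently, they are the patterns that can be erased completely by a certain nondeterministic deletion procedure. Both descriptions yield algorithms, but neither yields an efficient one: the relevant Zimin word is exponentially long in the number of variables, and the deletion procedure can run into dead ends. This paper determines the complexity of the decision problem, which we denote by $\Unav$.

\subsection{Known Results and Open Questions}

The deletion procedure places $\Unav$ in $\NP$. Whether the problem can be solved in polynomial time is Problem~17 in Currie's survey~\cite{Currie}. Heitsch~\cite{Heitsch} proved an exponential lower bound for procedures that rely exclusively on deletion sequences. Rytter and Shur~\cite{RytterShur} call the question a big open problem and report that $\NP$-completeness is strongly suspected. Deciding whether a pattern occurs in a given finite word is $\NP$-complete (see~\cite{Angluin,RytterShur}), but this does not answer the question, since in that problem the word can be chosen freely.

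The closest earlier work is a preprint of Sauer~\cite{Sauer}, which states that $\Unav$ is $\NP$-complete. Its reduction from \textsc{3-Sat} is not correct. The clause gadgets are short-circuited through a variable that all gadgets share, and in Appendix~\ref{app:sauer} we give a satisfiable formula with six clauses that is mapped to an avoidable pattern. We are not aware of any other proof. Two ingredients of our construction already appear in~\cite{Sauer}: a Boolean variable is represented by a factor of the form $xy\bar yx$, and literals are attached to clauses by factors of length two, on opposite sides for the two signs. Our clause gadget and both directions of the correctness proof are different.

Two classes of patterns are known to be avoidable over small alphabets. Baker, McNulty and Taylor~\cite{BMT} showed that one word over four letters avoids all \emph{locked} patterns, on which the deletion procedure cannot even start. Ochem~\cite{Ochem} completed the proof that three letters suffice for every \emph{doubled} pattern, i.\,e., a pattern in which no variable occurs exactly once. A recent preprint~\cite{Undec} shows that avoidability over two letters is undecidable. That result concerns the value of a finite index, whereas $\Unav$ asks whether the index is infinite.

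\subsection{Our Contributions}

We transform a Boolean formula into a pattern of linear length. If the formula is satisfiable, we write down an occurrence of the pattern in a short Zimin word. If it is not, we show that the pattern is avoided by a binary word $W$ that does not depend on the formula. Thus neither direction has to follow the deletion procedure. The useful property of $W$ is that each long factor determines its own position modulo a number that is more than twice its length. An occurrence of the pattern in $W$ therefore gives a system of congruences, from which we read off a satisfying assignment.

The construction uses each variable at most three times. With only two occurrences per variable, an uncrossing argument shows that the dead ends of the deletion procedure can always be recognised. In summary, we obtain the following results.
\begin{itemize}
\item $\Unav$ is $\NP$-complete, even if every variable occurs at most three times (Corollary~\ref{cor:npc}).
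\item Under the same restriction, it is $\NP$-hard to distinguish avoidability index $2$ from avoidability index $\infty$ (Theorem~\ref{thm:main}).
\item It is $\NP$-complete to decide whether a pattern occurs in an explicitly given Zimin word, and whether a semigroup identity $p=0$ defines a locally finite variety (Corollary~\ref{cor:more}).
\item If every variable occurs at most twice, then doubled factors are the only obstruction to unavoidability, and $\Unav$ can be solved in linear time (Theorem~\ref{thm:two}).
\end{itemize}

\subsection{Organisation of the Paper}

Section~\ref{sec:prelim} fixes the notation and states the classical characterisation. Section~\ref{sec:rigid} discusses examples and constructs the word $W$. The reduction and its consequences are in Section~\ref{sec:hard}, and patterns with two occurrences per variable are treated in Section~\ref{sec:two}. Section~\ref{sec:conc} closes with an open problem.

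\section{Preliminaries}\label{sec:prelim}

\subsection{Words, Patterns and Zimin Words}

The positions of a finite or infinite word $w=w_1w_2\cdots$ are numbered from $1$. The \emph{gap} $g$ is the place between positions $g$ and $g+1$, so a word of length $n$ has the gaps $0,1,\ldots,n$. We write $w(g,g']=w_{g+1}\cdots w_{g'}$ and say that this factor \emph{begins} at $g$ and \emph{ends} at $g'$.

A \emph{pattern} is a non-empty finite word whose letters are called variables. An \emph{occurrence} of a pattern $p$ in $w$ is a non-erasing morphism $h$ such that $h(p)$ is a factor of $w$. If there is none, then $w$ \emph{avoids} $p$. A pattern is \emph{$k$-avoidable} if some infinite word over $k$ letters avoids it, and \emph{unavoidable} if it is not $k$-avoidable for any $k$. No pattern is $1$-avoidable.

A \emph{system} is a list $F=(f_1,\ldots,f_N)$ of patterns, called its \emph{fragments}. (The usual term is \emph{formula}, which we reserve for Boolean formulas.) An occurrence of $F$ in $w$ is a single non-erasing morphism that maps every fragment to a factor of $w$. We put
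\[
\join(F)=f_1\,\#_1\,f_2\,\#_2\cdots\#_{N-1}\,f_N\,,
\]
where the $\#_i$ are distinct new variables. Every occurrence of $\join(F)$ restricts to an occurrence of $F$.

Let $\nu(n)$ be the exponent of the largest power of $2$ dividing $n$. The \emph{infinite Zimin word} is $Z=z_1z_2\cdots$ with $z_n=\nu(n)+1$, and $Z_d$ is its prefix of length $2^d-1$. A copy of $Z_d$ begins at every gap of $Z$ that is divisible by $2^d$.

\subsection{Adjacency Graphs and Free Sets}

The \emph{adjacency graph} $\AG(p)$ has two vertices $x^-$ and $x^+$ for each variable $x$ of $p$. They stand for the beginning and the end of $x$. For each factor $xy$ of $p$, there is an edge between $x^+$ and $y^-$. A non-empty set $S$ of variables of $p$ is \emph{free} if there are no $x,y\in S$ (possibly equal) such that $x^+$ and $y^-$ lie in the same component. A variable $x$ is free if $\{x\}$ is. To \emph{delete} $S$ means to erase all occurrences of its variables.

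\begin{theorem}[\cite{BEM,Zimin}; see also~\cite{BMT,Cassaigne}]\label{thm:zimin}
For a pattern $p$ with $n$ variables, the following are equivalent.
\begin{enumerate}
\item $p$ is unavoidable.
\item $p$ occurs in $Z_n$.
\item $p$ can be reduced to the empty word by repeatedly deleting a set that is free in the current pattern.
\end{enumerate}
\end{theorem}

In particular, each $Z_d$, read as a pattern, is unavoidable. Since occurrences compose, every pattern that occurs in $Z$ is unavoidable.

\subsection{Problem Definitions}

The input of $\Unav$ is a pattern $p$ whose variables are integers from $\{1,\ldots,|p|\}$, and the question is whether $p$ is unavoidable. A deletion sequence as in Theorem~\ref{thm:zimin} has at most $|p|$ steps, each of which is checked by computing connected components. Hence the problem is in $\NP$. By \textsc{3-Sat} we mean the satisfiability problem for CNF formulas with exactly three, not necessarily distinct, literals per clause.

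\section{Examples and a Rigid Binary Word}\label{sec:rigid}

Consider the pattern $xy\bar yx$, in which $y$ and $\bar y$ are different variables. Its adjacency graph consists of three disjoint edges, and every variable is free. If we delete $y$ and then $\bar y$, we are stuck with $xx$. If we delete $y$, then $x$, and then $\bar y$, we succeed. As long as $x$ is present, we may therefore delete either of $y$ and $\bar y$, but not both. This choice will encode a truth value.

In terms of occurrences, variables that are deleted early correspond to short words. The example then suggests that $y$ and $\bar y$ cannot both be much shorter than $x$. Such a statement can only hold in a word in which equal factors are far apart. The next lemma provides a binary word with a stronger, arithmetic form of this property. It is modelled on the four-letter word that is used against locked patterns in~\cite{BMT}.

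For $n\geq 1$, let $b(n)$ be the binary digit of $n$ of weight $2^{\nu(n)+3}$, and let
\[
u_n=1+(n\bmod 8)+8\,b(n)\in\{1,\ldots,16\}\,.
\]
Note that $u_n$ determines both $n\bmod 8$ and $b(n)$. We define
\[
W=B_1B_2B_3\cdots,\qquad\text{where } B_n=0^{u_n}1^{17-u_n}\,.
\]

\begin{lemma}\label{lem:rigid}
For every integer $\ell\geq 34$ there is an integer $M(\ell)>2\ell$ with the following property. If the same word of length at least $\ell$ begins at the gaps $g$ and $g'$ of $W$, then $g\equiv g'\pmod{M(\ell)}$.
\end{lemma}

\begin{proof}
We first show, by induction on $i\geq 0$, that
\begin{equation}\label{eq:u}
u_{n+j}=u_{n'+j}\ \text{ for all } 0\leq j<2^i\qquad\Longrightarrow\qquad n\equiv n'\pmod{2^{i+3}}\,.
\end{equation}
For $i=0$ this holds because $u_n$ determines $n\bmod 8$. For $i\geq1$, the induction hypothesis gives $n\equiv n'\pmod{2^{i+2}}$. Choose $0\leq j<2^i$ with $n+j\equiv 2^{i-1}\pmod{2^i}$. Then $\nu(n+j)=\nu(n'+j)=i-1$. Since $b(n+j)=b(n'+j)$, the numbers $n+j$ and $n'+j$ also agree in their digit of weight $2^{i+2}$. This proves~\eqref{eq:u}.

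Now let $q=\lfloor \ell/17\rfloor-1\geq 1$, choose $i$ with $2^i\leq q<2^{i+1}$, and put $M(\ell)=17\cdot 2^{i+3}$. We have
\[
\ell<17(q+2)\leq 17(2^{i+1}+1)\leq 51\cdot 2^i\,,
\]
and hence $M(\ell)>2\ell$.

The word $10$ appears in $W$ exactly across the boundaries between consecutive blocks. A factor of length at least $\ell$ contains such a boundary, so $g\equiv g'\pmod{17}$. It also contains at least $q$ consecutive complete blocks. Let $B_n$ and $B_{n'}$ be the first complete blocks of the two copies. Then $g-g'=17(n-n')$, and~\eqref{eq:u} gives $n\equiv n'\pmod{2^{i+3}}$.
\end{proof}

\section{Unavoidability and Satisfiability}\label{sec:hard}

In this section we describe the reduction, prove its two directions, and derive the hardness results.

\subsection{Reducing Satisfiability to Unavoidability}

We call a CNF formula \emph{tame} if every literal occurs at most twice and every clause has two or three literals, of which at most two are positive and at most two are negative. The usual trick of a cycle of implications produces this form.

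\begin{lemma}\label{lem:tame}
Every instance of \textsc{3-Sat} can be transformed in polynomial time into an equisatisfiable tame formula of linear size.
\end{lemma}

\begin{proof}
For a variable $v$ with $d\geq1$ occurrences, take new variables $p_i,q_i$ and the clauses $(p_i\vee q_i)$ and $(\neg q_i\vee\neg p_{i+1})$, with indices modulo $d$. These clauses express the cycle $\neg p_1\Rightarrow q_1\Rightarrow\neg p_2\Rightarrow\cdots\Rightarrow\neg p_1$. They hold exactly if all $p_i$ have one value, which we regard as the value of $v$, and all $q_i$ have the other.

Consider the $i$-th occurrence of $v$. If it is the first or second literal of its clause, replace $v$ by $p_i$, or $\neg v$ by $q_i$. If it is the third, replace $v$ by $\neg q_i$, or $\neg v$ by $\neg p_i$. Each original clause now has two positive literals and one negative literal. Each new literal occurs once in its cycle and at most once elsewhere.
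\end{proof}

Let $\varphi$ be a tame formula with variables $v_1,\ldots,v_n$ and clauses $C_1,\ldots,C_m$, and let $t=2(n+m)$. We use the \emph{rail variables} $x_1,\ldots,x_t,a_1,\ldots,a_t$, one variable $[\lambda]$ for each literal $\lambda$, and one variable for each position in a clause. We also write $y_i=[v_i]$ and $\bar y_i=[\neg v_i]$. The system $F_\varphi$ has the following fragments, with the two of type (R) listed first.
\begin{itemize}
\item[(R)] The \emph{rails} $x_1a_1x_2a_2\cdots x_ta_t$ and $a_1x_1a_2x_2\cdots a_tx_t$.
\item[(V)] For each variable $v_i$, the fragment $x_{2i-1}\,y_i\,\bar y_i\,x_{2i}$.
\item[(C)] For each clause $C_j$ with $k$ literals, the fragment $x_{2(n+j)-1}\,c_{j,1}\cdots c_{j,k}\,x_{2(n+j)}$.
\item[(L)] For each clause $C_j=(\lambda_1\vee\cdots\vee\lambda_k)$, ordered so that $\lambda_1,\ldots,\lambda_r$ are positive and the remaining literals are negative, the \emph{links}
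\[
c_{j,i}\,[\lambda_i]\quad\text{for } 1\leq i\leq r,\qquad\qquad [\lambda_i]\,c_{j,i}\quad\text{for } r<i\leq k\,.
\]
\end{itemize}
When the clause is clear, we write $c_i$ for $c_{j,i}$.

\begin{observation}\label{obs:three}
In $F_\varphi$, each $x_i$ occurs three times, each $a_i$ and each $c_{j,i}$ occurs twice, and each $[\lambda]$ occurs at most three times. The total length of the fragments is $O(n+m)$.
\end{observation}

As an example, the clause $(v_1\vee v_2\vee\neg v_3)$ contributes
\[
x\,c_1c_2c_3\,x',\qquad c_1y_1,\qquad c_2y_2,\qquad \bar y_3c_3\,,
\]
where $x$ and $x'$ are two of the $x_i$. It helps to look at the adjacency graph. The rails connect all vertices $x_i^+$ into one side and all vertices $x_i^-$ into another. The fragments (V) attach each $y_i^-$ to the first side and each $\bar y_i^+$ to the second. Through the links, the gap between $c_2$ and $c_3$ is attached to both sides. So, while $y_1$, $y_2$ and $\bar y_3$ are all present, neither a rail variable nor any of $c_1,c_2,c_3$ is free. One of the three literals has to be deleted first, and we think of it as true. As we saw in Section~\ref{sec:rigid}, complementary literals cannot both be deleted this early. The next two lemmas make this picture precise in terms of occurrences.

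\subsection{From Assignments to Occurrences}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $\join(F_\varphi)$ occurs in a prefix of $Z$ of length $O(n+m)$.
\end{lemma}

\begin{proof}
Let
\[
X=Z(2,10]=13121412,\qquad A=Z(10,18]=13121512,\qquad A_i=Z(16i-6,16i+2]\,.
\]
Then $Z=12\,XA_1XA_2XA_3\cdots$, and $A_i=A$ for all odd $i$. We use three facts about a gap $g$ of $Z$.
\begin{enumerate}
\item[(a)] If $g\equiv10\pmod{32}$, then $g$ is preceded by $X$ and followed by $A$.
\item[(b)] If $g\equiv18\pmod{32}$, then $g$ is preceded by $A$ and followed by $X$.
\item[(c)] If $g$ is even, it is followed by the letter $1$. If $g\equiv2\pmod4$, it is preceded by the letter $2$.
\end{enumerate}

Fix a satisfying assignment. We first define an occurrence $h$ of the system $F_\varphi$. Put $h(x_i)=X$ and $h(a_i)=A_i$, so that both rails are mapped to factors of $Z(0,16t+10]$. Further, put
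\[
\bigl(h(y_i),h(\bar y_i)\bigr)=
\begin{cases}
(1,\ 3121512)&\text{if $v_i$ is true,}\\
(1312151,\ 2)&\text{if $v_i$ is false.}
\end{cases}
\]
In both cases $h(y_i\bar y_i)=A$, so each fragment (V) is mapped to $XAX=Z(2,26]$. The image of a positive literal is a prefix of $A$, and it is $1$ if the literal is true. The image of a negative literal is a suffix of $A$, and it is $2$ if the literal is true.

Consider a clause $(\lambda_1\vee\cdots\vee\lambda_k)$ with $r$ positive literals, and let $\lambda_s$ be true. We choose gaps $g_0<g_1<\cdots<g_k$ with $g_0=10$ and $g_k=32k+18$, and put $h(c_i)=Z(g_{i-1},g_i]$. By (a) and (b), the fragment (C) is then mapped to $Z(g_0-8,g_k+8]$. It remains to choose the gaps so that the links are mapped to factors as well.

\medskip\noindent\textbf{Case 1}, $s\leq r$: Let $g_i=32i+10$ for $i<s$, and $g_i=32i+18$ for $i\geq r$. Since $r\leq2$, this defines all gaps unless $s=1$ and $r=2$. In that case let $g_1=g_2-2=80$. We check the link of each $c_i$.
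\begin{itemize}
\item If $i<s$, then $g_i$ is followed by $A$, and hence by $h([\lambda_i])$.
\item If $i=s$, then $g_i$ is even, so it is followed by $1=h([\lambda_i])$.
\item If $s<i\leq r$, then $h(c_i)=Z(80,82]=12$ is a suffix of $X$. Thus $h(c_i[\lambda_i])$ is a factor of $XA$.
\item If $i>r$, then $g_{i-1}$ is preceded by $A$, and hence by $h([\lambda_i])$.
\end{itemize}

\noindent\textbf{Case 2}, $s>r$: Let $g_i=32i+10$ for $i\leq r$, and $g_i=32i+18$ for $i\geq s$. Since there are at most two negative literals, this defines all gaps unless $s=r+2$. In that case let $g_{r+1}=g_r+4$.
\begin{itemize}
\item If $i\leq r$, then $g_i$ is followed by $A$, and hence by $h([\lambda_i])$.
\item If $r<i<s$, then $h(c_i)=1312$ is a prefix of $X$. Thus $h([\lambda_i]c_i)$ is a factor of $AX$.
\item If $i=s$, then $g_{i-1}\equiv2\pmod4$, so $g_{i-1}$ is preceded by $2=h([\lambda_i])$.
\item If $i>s$, then $g_{i-1}$ is preceded by $A$, and hence by $h([\lambda_i])$.
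\end{itemize}

So $h$ is an occurrence of $F_\varphi$ in $Z$. Since $g_k+8\leq122$, every fragment other than the rails is mapped to a factor of $Z_7$. Let $e\geq7$ be minimal with $2^e>16t+10$, so that the rails are mapped to factors of $Z_e$. The word $Z$ consists of two copies of $Z_e$ followed by infinitely many copies of $Z_7$, with one letter between any two consecutive copies. Place the images of the fragments in successive copies, and map each $\#_i$ to the non-empty word between two consecutive images. There are $O(n+m)$ fragments and $2^e=O(n+m)$, so this uses a prefix of length $O(n+m)$.
\end{proof}

\subsection{From Occurrences to Assignments}

For the converse we apply Lemma~\ref{lem:rigid} at two scales. The first shows that one of any two complementary literals has a long image. The second shows that no clause has only literals with long images.

\begin{lemma}\label{lem:sound}
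If $F_\varphi$ has an occurrence $h$ in $W$ that maps every variable to a word of length at least $34$, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Write $\len{z}=|h(z)|$ for a variable $z$, and let $\mu\geq34$ be the minimum of $\len{z}$ over all rail variables.

Consider any integer $\ell$ with $34\leq\ell\leq\mu$, and calculate modulo $M(\ell)$. If $\len{z}\geq\ell$, then by Lemma~\ref{lem:rigid} all copies of $h(z)$ in $W$ begin at gaps with the same residue $\rho(z^-)$. They therefore all end at gaps with the residue $\rho(z^+)=\rho(z^-)+\len{z}$. If $zz'$ is a factor of a fragment and $\len{z},\len{z'}\geq\ell$, then $\rho(z^+)=\rho(z'^{\,-})$. The rails contain the factors $x_ia_i$ and $a_ix_i$ for $i\leq t$, and the factors $x_ia_{i+1}$ and $a_ix_{i+1}$ for $i<t$. Hence there are residues $\alpha$ and $\beta$, depending on $\ell$, such that
\begin{equation}\label{eq:rails}
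\rho(x_i^+)=\rho(a_i^-)=\alpha\qquad\text{and}\qquad\rho(a_i^+)=\rho(x_i^-)=\beta\qquad\text{for all } i\,.
\end{equation}
In particular, $\len{a_i}\equiv\beta-\alpha$ and $\len{x_i}\equiv\alpha-\beta$.

\medskip\noindent\emph{The assignment.} Take $\ell=\mu$. Some rail variable has an image of length $\mu$, so $\beta-\alpha\equiv\pm\mu$. The fragment (V) of $v_i$ and~\eqref{eq:rails} give
\[
\len{y_i}+\len{\bar y_i}\equiv\beta-\alpha\equiv\pm\mu\pmod{M(\mu)}\,.
\]
The left side is positive and $M(\mu)>2\mu$, so the left side is at least $\mu$. Set $v_i$ to false if $\len{y_i}\geq\mu/2$, and to true otherwise. Then
\begin{equation}\label{eq:false}
\len{[\lambda]}\geq\mu/2\qquad\text{for every false literal }\lambda\,.
\end{equation}

\noindent\emph{The clauses.} Suppose that all literals of a clause $(\lambda_1\vee\cdots\vee\lambda_k)$ with $r$ positive literals are false. Let
\[
\mu'=\min\{\mu,\len{c_1},\ldots,\len{c_k}\}\qquad\text{and}\qquad\ell=\max\{34,\lceil\mu'/2\rceil\}\,.
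\]
Then $34\leq\ell\leq\mu'\leq\mu$ and $M(\ell)>2\ell\geq\mu'$. From now on, $\rho$, $\alpha$ and $\beta$ refer to this $\ell$. The images of the rail variables and of $c_1,\ldots,c_k$ have length at least $\ell$. By~\eqref{eq:false} and the assumption on $h$, so do the images of $[\lambda_1],\ldots,[\lambda_k]$. Thus $\rho$ is defined for all these variables.

Take a copy in $W$ of the image of the clause's fragment (C), and let $h(c_i)$ run from gap $g_{i-1}$ to gap $g_i$ in it. By~\eqref{eq:rails}, $g_0\equiv\alpha$ and $g_k\equiv\beta$. In its fragment (V), a positive literal directly follows some $x_j$, and a negative literal directly precedes some $x_j$. Together with the links, this gives
\begin{align*}
g_i&\equiv\rho(c_i^+)=\rho([\lambda_i]^-)=\alpha&&\text{for }1\leq i\leq r,\\
g_{i-1}&\equiv\rho(c_i^-)=\rho([\lambda_i]^+)=\beta&&\text{for }r<i\leq k.
\end{align*}
So $g_0,\ldots,g_r$ have residue $\alpha$, and $g_r,\ldots,g_k$ have residue $\beta$. Both lists contain $g_r$, and therefore $\alpha=\beta$. It follows that $M(\ell)$ divides $\len{c_1},\ldots,\len{c_k}$ and the length of the image of every rail variable. In particular, it divides $\mu'$, which contradicts $0<\mu'<M(\ell)$.
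\end{proof}

\subsection{Consequences of the Reduction}

It remains to enforce the lower bound of $34$ on the lengths. This gives our main theorem.

\begin{theorem}\label{thm:main}
Given an instance $\psi$ of \textsc{3-Sat} with $m$ clauses, one can compute in polynomial time a pattern $p$ and an integer $d$ such that $|p|=O(m)$, $|Z_d|=O(m)$, every variable occurs at most three times in $p$, and the following hold.
\begin{enumerate}
\item If $\psi$ is satisfiable, then $p$ occurs in $Z_d$, and hence is unavoidable.
\item If $\psi$ is unsatisfiable, then the binary word $W$ avoids $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi$ be the tame formula given by Lemma~\ref{lem:tame}. We obtain $p$ from $\join(F_\varphi)$ by replacing each variable $z$, wherever it occurs, by a word $z^{(1)}z^{(2)}\cdots z^{(34)}$ of new variables. Observation~\ref{obs:three} gives the bounds on $|p|$ and on the number of occurrences.

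An occurrence of $p$ in $W$ yields an occurrence of $F_\varphi$ in which all images have length at least $34$. The second statement therefore follows from Lemma~\ref{lem:sound}.

For the first statement, let $h$ be the occurrence of $\join(F_\varphi)$ from Lemma~\ref{lem:complete}. Let $\tau$ be the morphism that maps each letter $j$ to $Z_6$ followed by the letter $j+6$. Since $z_{64i}=z_i+6$, we have $\tau(Z)=Z$. Hence $\tau\circ h$ is an occurrence of $\join(F_\varphi)$ in a prefix of $Z$ that is $64$ times as long, and all its images have length at least $64$. Cutting each image into $34$ non-empty pieces gives an occurrence of $p$. The bound on the length of the prefix is explicit and does not depend on the assignment. We take the least $d$ for which $|Z_d|$ reaches this bound.
\end{proof}

Since $\Unav$ is in $\NP$, this settles the question from~\cite{Currie,RytterShur}.

\begin{corollary}\label{cor:npc}
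$\Unav$ is $\NP$-complete, even if every variable occurs at most three times.
\end{corollary}

The patterns of Theorem~\ref{thm:main} have avoidability index $2$ or $\infty$. So, unless $\mathsf{P}=\NP$, every sufficient condition for avoidability that can be checked in polynomial time misses some pattern that is avoidable over two letters. Two further problems inherit the hardness.

\begin{corollary}\label{cor:more}
The following problems are $\NP$-complete.
\begin{enumerate}
\item Given a pattern $p$ and a Zimin word $Z_d$ written out in full, decide whether $p$ occurs in $Z_d$.
\item Given a pattern $p$, decide whether every finitely generated semigroup with zero that satisfies the identity $p=0$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first problem, an occurrence is a certificate. Hardness follows from Theorem~\ref{thm:main}, because an avoidable pattern occurs in no Zimin word.

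The second problem is the well-known algebraic form of $\Unav$ (see~\cite{BEM,Zimin}). Among the semigroups with zero that satisfy $p=0$, the free one on $k$ generators consists of $0$ and the non-empty words over $k$ letters that avoid $p$. By K\H{o}nig's lemma, it is finite if and only if $p$ is not $k$-avoidable.
\end{proof}

\section{Unavoidability and Doubled Factors}\label{sec:two}

We call a pattern \emph{quadratic} if every variable occurs at most twice. A non-empty factor is \emph{doubled} if no variable occurs exactly once in it. A pattern with a doubled factor is $3$-avoidable, since every doubled pattern is~\cite{Ochem}.

With three occurrences per variable, there are other obstructions. For example, $xyx\,\#\,yxy$ has no doubled factor, yet it does not occur in $Z$. Indeed, the largest letter of a factor of $Z$ appears only once in that factor, so each of $h(x)$ and $h(y)$ would need a larger maximum than the other. We show that nothing of this kind happens for quadratic patterns.

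\begin{theorem}\label{thm:two}
A quadratic pattern is unavoidable if and only if it has no doubled factor. This can be decided in linear time.
\end{theorem}

The plan is to find a free variable whose deletion creates no doubled factor. This resembles the search for safe moves in sorting by translocations~\cite{Hannenhalli}, although we use no result from that theory.

\subsection{The Gap Graph}

Let $u$ be a quadratic pattern. A variable is \emph{repeated} in $u$ if it occurs twice. The \emph{gap graph} $\Gamma(u)$ is the multigraph on the gaps $0,\ldots,|u|$ that has, for each repeated variable with positions $i<j$, the edges $\{i-1,j-1\}$ and $\{i,j\}$.

The degree of a gap is the number of positions next to it that carry a repeated variable. Thus every component is a cycle or a path, where a cycle may have length two and a path may be a single vertex. The \emph{deficiency} of a gap is $2$ minus its degree. The deficiencies sum to $0$ on a cycle and to $2$ on a path.

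A repeated variable is \emph{separating} in $u$ if the two gaps around one of its occurrences lie in different components of $\Gamma(u)$. By the definition of the edges, it does not matter which occurrence we take.

\begin{lemma}\label{lem:sep}
Let $u$ be a quadratic pattern.
\begin{enumerate}
\item Every separating variable is free.
\item If $u$ has a repeated variable and no doubled factor, then it has a separating variable.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that gap $g$ \emph{touches} $x^+$ if position $g$ carries $x$, and that it touches $x^-$ if position $g+1$ carries $x$. For every edge of $\AG(u)$, some gap touches both of its ends. Two distinct gaps that touch the same vertex are adjacent in $\Gamma(u)$. A path from $x^-$ to $x^+$ in $\AG(u)$ therefore gives a walk in $\Gamma(u)$ between the two gaps around an occurrence of $x$. This proves the first statement.

For the second, suppose that no variable is separating. Call a maximal non-empty interval of positions with repeated variables a \emph{run}. All gaps of a run, including its two end gaps, then lie in one component. Each end gap has deficiency $1$, and different runs have no gap in common. Take any run. Since it is not doubled, some variable occurs once in this run and once in another run. The gaps of both runs then lie in one component, whose total deficiency is at least $4$. This is impossible.
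\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

\begin{lemma}\label{lem:safe}
Let $p$ be a quadratic pattern with a repeated variable and no doubled factor. Then $p$ has a free variable whose deletion leaves a pattern with no doubled factor.
\end{lemma}

\begin{proof}
We call an interval of positions of $p$ \emph{critical for $x$} if it has length at least two and $x$ is the only variable that occurs exactly once in it. This occurrence of $x$ is not at an end of the interval, as otherwise the rest of the interval would be doubled.

Suppose that deleting $x$ creates a doubled factor. The interval of $p$ spanned by this factor is not doubled, so it contains $x$ exactly once and is critical for $x$. By Lemma~\ref{lem:sep}, it is therefore enough to find a separating variable that has no critical interval.

Assume that every separating variable of $p$ has a critical interval. At least one separating variable exists by Lemma~\ref{lem:sep}. Among all pairs of a separating variable $x$ and an interval $I$ critical for $x$, choose one with $|I|$ minimal. Let $u=u_1xu_2$ be the factor on $I$, where $u_1$ and $u_2$ are non-empty. By Lemma~\ref{lem:sep}, some variable $y$ is separating in $u$. Both occurrences of $y$ lie in $I$, and $y\neq x$.

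We claim that $y$ is also separating in $p$. Regard $\Gamma(u)$ as a subgraph of $\Gamma(p)$. Exactly four gaps have positive deficiency in $\Gamma(u)$, namely the two ends of $u$ and the two gaps around $x$, and each has deficiency $1$. So $\Gamma(u)$ consists of two paths and some cycles. The cycles are components of $\Gamma(p)$, because $\Gamma(p)$ has maximum degree at most two. The two gaps around $x$ lie in different components of $\Gamma(p)$, so each of the two paths contains one of them. Consequently, distinct components of $\Gamma(u)$ lie in distinct components of $\Gamma(p)$, and the claim follows.

By our assumption, there is an interval $J$ that is critical for $y$. It contains exactly one occurrence of $y$, so $K=I\cap J$ is a non-empty proper subinterval of $I$. By the minimality of $|I|$, we have $J\not\subseteq I$. Hence $K$ is a prefix or a suffix of $J$.

\medskip\noindent\textbf{Case 1}, $x$ occurs in $K$: Then $x$ occurs twice in $J$, and $y$ occurs twice in $I$. Every other variable of $I\cup J$ occurs twice in $I$ or twice in $J$. So the interval $I\cup J$ is doubled, a contradiction.

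\medskip\noindent\textbf{Case 2}, $x$ does not occur in $K$: Every variable of $K$ other than $y$ occurs twice in $I$ and twice in $J$. As $p$ is quadratic, it occurs twice in $K$. The variable $y$ occurs once in $K$. If $|K|\geq2$, then $K$ is critical for $y$, contrary to the minimality of $|I|$. If $|K|=1$, then $y$ stands at an end of $J$, which is also impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We have already noted that a pattern with a doubled factor is avoidable. Let $p$ be quadratic with no doubled factor. By Lemma~\ref{lem:safe}, we can delete free variables until no variable is repeated. From then on, the first variable $x$ is always free, because $x^-$ is isolated. Thus $p$ reduces to the empty word, and it is unavoidable by Theorem~\ref{thm:zimin}.

For the algorithm, call the two positions of a repeated variable \emph{mates}, and scan $p$ from left to right. After position $j$, we keep a partition of $\{1,\ldots,j\}$ into intervals on a stack. An interval starts at $i$ exactly if no position in $\{i,\ldots,j\}$ has a mate before $i$. Each interval has a counter for the number of its positions that have no mate in $\{1,\ldots,j\}$. A doubled factor ends at position $j$ if and only if the top counter is zero.

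If the next position is the first occurrence of its variable, we push it as a new interval with counter $1$. Otherwise, we merge intervals from the top, adding their counters, until the top interval contains the mate. We then append the new position and decrease the counter by $1$. Both operations preserve the invariant. There are at most $|p|$ pushes and hence at most $|p|$ merges, so the running time is $O(|p|)$.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that $\Unav$ is $\NP$-complete, and we have classified it by the number of occurrences per variable. With at most two occurrences it can be solved in linear time. With three, even the two extreme values of the avoidability index are hard to distinguish. Our hard instances have linearly many variables with three occurrences, which leaves a natural intermediate question.

\begin{openproblem}
Is $\Unav$ fixed-parameter tractable with respect to the number of variables that occur more than twice?
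\end{openproblem}

\appendix

\section{A Counterexample to the Earlier Reduction}\label{app:sauer}

The pattern $\alpha_\phi$ that is assigned to a formula $\phi$ in~\cite[Section~5]{Sauer} is a concatenation of fragments, each followed by a new separator variable. There is one global variable $e$, and each Boolean variable $x$ contributes the fragment $ex\bar xe$. Each clause has four variables $a,b,c,d$ of its own. A clause $(x\vee y\vee z)$ contributes the fragments
\[
ax,\ bx,\ by,\ cy,\ cz,\ dz,\ da,\ ab,\ ac,\ ad,\ ae\,,
\]
and a clause $(\neg x\vee\neg y\vee\neg z)$ contributes
\[
ab,\ \bar xb,\ \bar xc,\ \bar yc,\ \bar yd,\ \bar zd,\ \bar za,\ ba,\ ca,\ da,\ ea\,.
\]
Proposition~5.10 of~\cite{Sauer} asserts that $\phi$ is satisfiable if and only if $\alpha_\phi$ is unavoidable. The difficulty is that the first and third literals of a clause are connected through $e$, so deleting the middle literal frees nothing.

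\begin{proposition}
The formula
\[
\phi=\bigwedge_{1\leq i<j\leq3}\bigl((v_i\vee v_4\vee v_j)\wedge(\neg v_i\vee\neg v_5\vee\neg v_j)\bigr)
\]
is satisfiable, but $\alpha_\phi$ is avoidable.
\end{proposition}

\begin{proof}
Setting $v_4$ to true and $v_5$ to false satisfies $\phi$.

Consider any clause, and any pattern obtained from $\alpha_\phi$ by deletions that spare $e$, the clause's variables $a,b,c,d$, and its first and third literals. We claim that the ten vertices $a^\pm,b^\pm,c^\pm,d^\pm,e^\pm$ lie in one component of the adjacency graph.
\begin{itemize}
\item For a positive clause, the factors $ex,ez,ax,bx,cz,dz$ connect $e^+,a^+,b^+,c^+,d^+$. The factors $da,ab,ac,ad,ae$ attach the other five vertices.
\item For a negative clause, the factors $\bar xe,\bar ze,\bar xb,\bar xc,\bar zd,\bar za$ connect $e^-,a^-,b^-,c^-,d^-$. The factors $ab,ba,ca,da,ea$ attach the other five vertices.
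\end{itemize}
In such a pattern, no free set contains any of $a,b,c,d,e$.

Suppose that $\alpha_\phi$ reduces to the empty word, and consider the moment just before $e$ is deleted. Each Boolean variable still has one of its literals, since otherwise $ee$ would be a factor and $e$ could not be deleted. Two of $v_1,v_2,v_3$ therefore have remaining literals of the same sign, and these are the first and third literals of some clause. The first step that deletes one of $a,b,c,d,e$ for this clause is no later than the step that deletes $e$. By the claim, the set deleted in that step is not free. This contradiction and Theorem~\ref{thm:zimin} show that $\alpha_\phi$ is avoidable.
\end{proof}

\end{document}
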